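\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MM}{\textsf{MM}}
\newcommand{\PFA}{\textsf{PFA}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\CH}{\textsf{CH}}

\title{A short proof of the consistency of $\textsf{MM}(\omega_1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dobrinen, Krueger, Marun, Mota and Zapletal that Martin's Maximum for posets of cardinality $\omega_1$ is consistent relative to $\ZFC$.
\end{abstract}

\maketitle

\section{Introduction}

The forcing axiom for a class of posets says that, given a poset in the class and $\omega_1$ many of its dense subsets, some filter meets all of them. For proper posets this is the Proper Forcing Axiom ($\PFA$). For posets preserving stationary subsets of $\omega_1$ it is Martin's Maximum ($\MM$), introduced by Foreman, Magidor and Shelah \cite{FMS}. Restricting these axioms to posets of cardinality $\omega_1$ gives $\PFA(\omega_1)$ and $\MM(\omega_1)$.

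A countable support iteration of proper posets of size $\omega_1$ produces a model of $\PFA(\omega_1)$ without large cardinals. The difficulty with $\MM(\omega_1)$ is that a poset of size $\omega_1$ may preserve stationary sets without being proper (see Section 2 of \cite{DKMMZ}), and such a poset cannot serve as a step of a proper iteration. Shelah obtained $\MM(\omega_1)$ from an inaccessible cardinal (Theorem 4.3 of Chapter III of \cite{PROPER}). Dobrinen, Krueger, Marun, Mota and Zapletal eliminated the inaccessible by proving the following theorem. Asper\'o and Golshani \cite{AG} later obtained $\MM(\omega_1)$ together with a large continuum, using an iteration with side conditions.

\begin{theorem}[\cite{DKMMZ}]\label{main}
Suppose that $\CH$ holds and $2^{\omega_1}=\omega_2$. There is a countable support iteration $\langle P_\alpha,\dot Q_\beta\colon \alpha\le\omega_2,\ \beta<\omega_2\rangle$ such that:
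\begin{enumerate}
\item each $\dot Q_\beta$ is forced by $P_\beta$ to be proper;
\item $P_{\omega_2}$ is proper and $\omega_2$-c.c.;
\item $P_{\omega_2}$ forces $\MM(\omega_1)$.
\end{enumerate}
In particular, $\ZFC+\MM(\omega_1)$ is equiconsistent with $\ZFC$.
\end{theorem}

The purpose of this note is to simplify the proof. We keep the plan of \cite{DKMMZ}: when the bookkeeping presents a poset $R$, force with $R$ if it is proper, and otherwise arrange that $R$ destroys a stationary set. As in \cite{DKMMZ}, that set consists of heights of countable models which have no master condition below a fixed condition of $R$. We also rely on the same general iteration theorems of Shelah.

What changes is the way the stationary set is destroyed, which is the main work of \cite{DKMMZ}. There one adds a sequence of transitive collapses of elementary submodels with continuity and reflection properties. An $R$-name is then read off from the sequence, and is shown by two separate arguments to be closed and unbounded. Here we add an $R$-name for an unbounded subset of $\omega_1$ directly, by countable approximations, and take its limit points. The conditions mention no models and have no continuity requirement, and a descending $\omega$-sequence of conditions is bounded by its union. The poset has the familiar shape of a countable working part with countably many promises, which it shares with Jensen's fast club forcing and with the poset of \cite{DKMMZ}. It is a version at $\omega_1$ of the Mathias--Prikry forcing for diagonalizing a filter.

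\section{Capturing Dense Sets}

All posets are assumed to have a largest element; adding one affects neither the forcing nor the forcing axiom. Call a poset \emph{small} if its underlying set is a subset of $\omega_1$.

Let $R$ be a poset, $\theta$ a large enough regular cardinal, and $N\prec H_\theta$ a countable model with $R\in N$. A \emph{master condition} for $N$ is a condition forcing that the generic filter meets $D\cap N$ for every dense set $D\in N$. The poset $R$ is \emph{proper} if for club many such $N$, every $p\in R\cap N$ extends to a master condition for $N$. Recall that proper forcing preserves stationary subsets of $[X]^\omega$ for every uncountable $X$, and that a poset which preserves stationary subsets of $\omega_1$ preserves $\omega_1$.

\begin{definition}
Let $R$ be a small poset and $D\subset R$. A pair $(\beta,q)\in\omega_1\times R$ \emph{captures} $D$ if $D\cap\beta$ is predense below $q$, or equivalently, if $q$ forces that the generic filter meets $D\cap\beta$.
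\end{definition}

The first formulation shows that capturing is absolute between transitive models with the same $\omega_1$.

\begin{lemma}\label{capture}
Let $R$ be a small poset which preserves $\omega_1$, and let $F$ be a countable family of dense subsets of $R$. For all $\gamma<\omega_1$ and $r\in R$, there is a pair $(\beta,q)$ with $\beta>\gamma$ and $q\le r$ which captures every member of $F$.
\end{lemma}

\begin{proof}
Let $H\subset R$ be generic with $r\in H$. Since $\omega_1$ is preserved, some $\beta<\omega_1$ is greater than $\gamma$ and than the ordinals $\min(H\cap D)$ for $D\in F$. Choose $q\le r$ forcing that $\beta$ has this property.
\end{proof}

\section{Proving the Main Theorem}

The chain condition of the iteration comes from the following notion of Shelah (Section 2 of Chapter VIII of \cite{PROPER}).

\begin{definition}\label{pic}
A poset $Q$ has the \emph{$\omega_2$-p.i.c.}\ if the following holds for all large enough regular $\theta$ and every well-ordering $\lhd$ of $H_\theta$. Suppose that $N,N'\prec(H_\theta,\in,\lhd)$ are countable, $Q\in N\cap N'$, and $\pi\colon N\to N'$ is an isomorphism which is the identity on $N\cap N'$. Suppose also that $i<j<\omega_2$, $i\in N$, $\pi(i)=j$, $N\cap\omega_2\subset j$ and $N\cap i=N'\cap j$. Then for each $p\in Q\cap N$ there is a master condition for $N$ which extends $p$ and $\pi(p)$ and forces $\pi[\dot G\cap N]=\dot G\cap N'$.
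\end{definition}

We quote three standard facts.
\begin{enumerate}
\item[(A)] A countable support iteration of proper posets is proper, and its quotient over any initial stage is proper in the corresponding intermediate model (Section 3 of Chapter III of \cite{PROPER}; see also \cite{TOOLS}).
\item[(B)] Proper posets of size at most $\omega_1$ have the $\omega_2$-p.i.c.\ (Lemma 2.5 of Chapter VIII of \cite{PROPER}).
\item[(C)] If $\CH$ holds in the ground model, then a countable support iteration of length at most $\omega_2$ of proper $\omega_2$-p.i.c.\ posets is $\omega_2$-c.c.\ (Lemmas 2.3 and 2.4 of Chapter VIII of \cite{PROPER}).
\end{enumerate}

Non-proper posets are handled by the next theorem.

\begin{theorem}\label{key}
For every small poset $R$ there is a countably closed $\omega_2$-p.i.c.\ poset $Q(R)$, of size at most $2^{\omega_1}$, with the following property. Let $W$ be a proper forcing extension of $V$ which contains a $V$-generic filter on $Q(R)$. If $R$ preserves stationary subsets of $\omega_1$ in $W$, then $R$ is proper in $V$.
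\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{key}]
Fix a map $\Phi\colon\omega_2\to\omega_2\times\omega_2$ taking each value unboundedly often. We build the iteration recursively, so that the iterands are proper and $\omega_2$-p.i.c.\ and $|P_\beta|\le\omega_2$ for all $\beta$.

Suppose that $P_\beta$ is given. By (A) and (C) it is proper and $\omega_2$-c.c. Hence there are at most $\omega_2^{\omega_1}=\omega_2$ nice $P_\beta$-names for subsets of $\omega_1\times\omega_1$; list them as $\langle\dot R_{\beta,\xi}\colon\xi<\omega_2\rangle$. If $\Phi(\beta)=(\alpha,\xi)$ with $\alpha\le\beta$, let $R_\beta$ be the value of $\dot R_{\alpha,\xi}$ in $V^{P_\beta}$, and otherwise let $R_\beta=\emptyset$. Identifying posets with their order relations, let $\dot Q_\beta$ name the poset defined in $V^{P_\beta}$ by
\[
Q_\beta=\begin{cases}
R_\beta & \text{if $R_\beta$ is a proper small poset,}\\
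Q(R_\beta) & \text{if $R_\beta$ is a non-proper small poset,}\\
\text{the trivial poset} & \text{otherwise.}
\end{cases}
\]
By (B) and Theorem \ref{key}, $Q_\beta$ is proper and $\omega_2$-p.i.c. It has size at most $2^{\omega_1}$, which is still $\omega_2$ in $V^{P_\beta}$. By the chain condition, its elements have at most $\omega_2^{\omega_1}=\omega_2$ names up to forced equality. Using one name from each class, we get $|P_{\beta+1}|\le\omega_2$. The bound persists at limits because $\omega_2^\omega=\omega_2$. This completes the construction, and (1) and (2) hold by (A) and (C).

For (3), let $G\subset P_{\omega_2}$ be generic. In $V[G]$, let $R$ be a small poset which preserves stationary subsets of $\omega_1$, and let $\langle D_i\colon i<\omega_1\rangle$ be a sequence of dense subsets of $R$. By the chain condition, $R$ and this sequence belong to $V[G_\alpha]$ for some $\alpha<\omega_2$. Choose $\beta\ge\alpha$ with $R_\beta=R$. By (A), $V[G]$ is a proper forcing extension of $V[G_\beta]$. So if $R$ were not proper in $V[G_\beta]$, we would have $Q_\beta=Q(R)$, and Theorem \ref{key} applied in $V[G_\beta]$ with $W=V[G]$ would give a contradiction. Therefore $Q_\beta=R$, and the filter added at stage $\beta$ meets every $D_i$.

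The equiconsistency follows because the hypotheses of the theorem hold in $L$.
\end{proof}

It remains to prove Theorem \ref{key}. Fix a small poset $R$, and let $\mathcal D$ be the family of all its dense subsets in $V$. We first describe the object to be added.

\begin{definition}\label{set}
In an $\omega_1$-preserving extension of $V$, a set $Z\subset\omega_1\times R$ is a \emph{capturing set} if:
\begin{enumerate}
\item for each $D\in\mathcal D$ there is $\gamma<\omega_1$ such that every $(\beta,q)\in Z$ with $\beta\ge\gamma$ captures $D$;
\item for all $\gamma<\omega_1$ and $r\in R$ there is $(\beta,q)\in Z$ with $\beta>\gamma$ and $q\le r$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{criterion}
Let $W$ be a proper forcing extension of $V$ which contains a capturing set $Z$. If $R$ preserves stationary subsets of $\omega_1$ in $W$, then $R$ is proper in $V$.
\end{proposition}

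\begin{proof}
Suppose that $R$ is not proper in $V$. Pressing down, we find in $V$ a condition $p\in R$ and a stationary set $S$ of countable models $N\prec H_\theta$ containing $R$, none of which has a master condition below $p$.

Work in $W$, where $S$ remains stationary in $[H_\theta^V]^\omega$. For $D\in\mathcal D$ let $h(D)$ be the least $\gamma$ as in Definition \ref{set}(1), and put
\[
T=\{N\cap\omega_1\colon N\in S \text{ and } h[\mathcal D\cap N]\subset N\}.
\]
Then $T$ is stationary. Indeed, if $C\subset\omega_1$ is a club, then the countable sets $x\subset H_\theta^V$ with $h[\mathcal D\cap x]\subset x$ and $x\cap\omega_1\in C$ form a club, which meets $S$.

Let $H\subset R$ be $W$-generic with $p\in H$. By Definition \ref{set}(2) and genericity, the set
\[
E=\{\beta\colon (\beta,q)\in Z\text{ for some }q\in H\}
\]
is unbounded in $\omega_1$. As $T$ is still stationary in $W[H]$, some $\delta\in T$ is a limit point of $E$. Let $N\in S$ witness that $\delta\in T$.

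Consider any $D\in\mathcal D\cap N$. Since $h(D)<\delta$, there is $(\beta,q)\in Z$ with $q\in H$ and $h(D)\le\beta<\delta$. This pair captures $D$, so $H$ meets $D\cap\beta$, which is a subset of $D\cap N$. Thus $H$ meets $D\cap N$ for every $D\in\mathcal D\cap N$. Since $H$ is $V$-generic and $N\in V$, some condition below $p$ forces this over $V$. That condition is a master condition for $N$, contrary to $N\in S$.
\end{proof}

A capturing set is added by countable approximations.

\begin{definition}
The conditions of $Q(R)$ are the pairs $(s,F)$, where $s\subset\omega_1\times R$ and $F\subset\mathcal D$ are countable. Let $(s',F')\le(s,F)$ if $s'\supset s$, $F'\supset F$, and every pair in $s'\setminus s$ captures every member of $F$.
\end{definition}

This is a partial order of size at most $2^{\omega_1}$.

\begin{lemma}\label{closed}
$Q(R)$ is countably closed and has the $\omega_2$-p.i.c.
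\end{lemma}

\begin{proof}
Let $p_n=(s_n,F_n)$, for $n<\omega$, be a descending sequence, and let $s=\bigcup_n s_n$. Each pair in $s\setminus s_n$ lies in $s_m\setminus s_n$ for some $m>n$, so it captures every member of $F_n$. Hence $(s,F)$ is a lower bound of the sequence whenever $F\subset\mathcal D$ is countable and includes $\bigcup_nF_n$.

Now let $N$, $N'$, $\pi$ and $p$ be as in Definition \ref{pic}. Take the sequence $\langle p_n\colon n<\omega\rangle$ to start with $p$, to consist of elements of $N$, and to meet every dense subset of $Q(R)$ in $N$. The map $\pi$ fixes the ordinals in $N\cap\omega_1$, so it fixes each $s_n$. Thus the conditions $\pi(p_n)=(s_n,\pi(F_n))$ form a descending sequence with the same first components. By the previous paragraph,
\[
p^*=\Big(s,\ \bigcup_n\big(F_n\cup\pi(F_n)\big)\Big)
\]
is a lower bound of both sequences. In particular, it is a master condition for $N$ below $p$ and $\pi(p)$. If $u\in Q(R)\cap N$, then some $p_n$ either extends $u$ or is incompatible with $u$, and $\pi(p_n)$ stands in the same relation to $\pi(u)$. So $p^*$ forces that $u\in\dot G$ if and only if $\pi(u)\in\dot G$.
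\end{proof}

\begin{lemma}\label{generic}
Suppose that $R$ preserves $\omega_1$, and let $K\subset Q(R)$ be $V$-generic. Then $Z=\bigcup\{s\colon (s,F)\in K\text{ for some }F\}$ is a capturing set.
\end{lemma}

\begin{proof}
Let $D\in\mathcal D$. Any condition can be extended by adding $D$ to its second component, so there is $(s,F)\in K$ with $D\in F$. Since $K$ is a filter, every pair in $Z\setminus s$ captures $D$. Since $s$ is countable, clause (1) follows.

Let $\gamma<\omega_1$ and $r\in R$. Given any condition $(s,F)$, take $(\beta,q)$ as in Lemma \ref{capture}. Then $(s\cup\{(\beta,q)\},F)\le(s,F)$, so clause (2) follows by genericity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma \ref{closed}, only the last assertion needs proof. If $R$ preserves stationary subsets of $\omega_1$ in $W$, then it preserves $\omega_1$ in $W$. It then preserves $\omega_1$ in $V$ too, because $W$-generic filters are $V$-generic. By Lemma \ref{generic}, $W$ contains a capturing set, and Proposition \ref{criterion} shows that $R$ is proper in $V$.
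\end{proof}

\section{Final Remarks}

Theorem 3.2 of \cite{DKMMZ} provides one proper, countably distributive, $\omega_2$-p.i.c.\ poset of size $2^{\omega_1}$ after which no non-proper ground model poset of size $\omega_1$ preserves stationary sets. This uniformity was not needed above, but it is easily recovered, even with a countably closed poset. Take the countable support product of the posets $Q(R)$ over all small $R$. It is countably closed and has size $2^{\omega_1}$, and Theorem \ref{key} applies to its generic extension for every $R$. The proof of the $\omega_2$-p.i.c.\ in Lemma \ref{closed} works coordinatewise. At a coordinate $R\in N\cap N'$ we have $\pi(R)=R$, so $p_n(R)$ and $\pi(p_n)(R)$ have the same first component. At any other coordinate, at least one of the two sequences is trivial.

The posets $Q(R)$ can have size $2^{\omega_1}$, so they are not covered by $\PFA(\omega_1)$. Accordingly, the argument does not settle the question, raised in \cite{DKMMZ}, of whether $\PFA(\omega_1)$ implies $\MM(\omega_1)$.

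\end{document}
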